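\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title{Weightings and blow-ups of surface triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C10; Secondary 05C76, 57M15}
\keywords{Triangular embeddings, blow-ups of graphs, coverings with folds, weightings, Euler genus}

\begin{abstract}
We construct triangular embeddings of blow-ups of graphs from weightings in cyclic groups. We prove that if a graph triangulates a closed surface then, for every $m\ge 3$, so does the graph obtained by replacing each vertex with $m$ independent copies. This determines the Euler genus of all these graphs. When $m$ is neither $6$ nor a power of $2$, it also determines their non-orientable genus.
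\end{abstract}

\maketitle

\section*{Introduction}

In this paper we study triangular embeddings of the blow-up $\G_{(m)}$ of a graph $\G$. This is the graph obtained by replacing each vertex of $\G$ with $m$ independent vertices and each edge with a copy of $K_{m,m}$. Our main result is that \emph{if $\G$ triangulates a closed surface, then $\G_{(m)}$ triangulates a closed surface for every $m\ge 3$} (Theorem~\ref{thm:main}). No assumption is made on the surface, the degrees, the colourings of $\G$ or the flows in its dual. Triangular embeddings attain the bound given by Euler's formula, so we obtain the Euler genus of each of these graphs. For $m$ different from $6$ and from the powers of $2$, we also obtain the non-orientable genus (Corollary~\ref{cor:genus}).

The problem of passing from a triangulation by $\G$ to one by $\G_{(m)}$ goes back to the work of Bouchet. He solved it for Eulerian $\G$, first for odd $m$ in \cite{Bouchet78}, and then for even $m$ in \cite{BouchetFolds}, where coverings with folds were introduced. In \cite{BouchetFlow} he solved it when $m$ is an odd prime and the dual graph has a nowhere-zero $m$-flow. Together with Seymour's $6$-flow theorem \cite{Seymour}, this covers every triangulation provided that $m$ is prime to $30$. The case $m=5$ would follow from Tutte's $5$-flow conjecture. An account of these results is given in \cite[Section~1.8]{Ellingham}. To our knowledge, no published construction applies to all triangulations for any $m$ divisible by $2$, $3$ or $5$.

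Bouchet's constructions also preserve orientability. Ours do not, and no construction can do so for all $m\ge3$: the graph $K_4$ triangulates the sphere, but $K_{3,3,3,3}$ triangulates no orientable surface \cite{Jungerman}. We do not address the question of which blow-ups have orientable triangulations. For $m=2$ we add nothing to the Eulerian case.

We take from \cite{BouchetFolds} the idea of a fold, that is, an edge whose two triangles lie over the same face of the original triangulation. Our weightings are a form of the current and voltage assignments of topological graph theory (see \cite{GrossTucker, Ringel}). The main feature of our constructions is that nearly every edge is a fold. Typically only one or two strands of the link of a vertex then pass from one face to the next, and the connectivity of the links can be controlled locally.

The paper is arranged as follows. Section~\ref{section:notation} defines lifts of a triangulation and gives a criterion for a lift to be a triangulation. In Section~\ref{section:weight} we show how a lift is obtained from a weighting and a small set of triples, called a block, on each face.

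Section~\ref{section:prime} treats odd primes $p$, using blocks made from quadratic polynomials. In Section~\ref{section:double} we pass from $p$ to $2p$ for $p\ge5$, by an exchange of triangles whose existence follows from Gauss's lemma. The values $m=4$ and $m=6$ are dealt with in Section~\ref{section:small}.

These constructions are combined into towers in Section~\ref{section:appl}, where the main theorem and its consequences are proved. The facts that we need about quadratic residues are collected in the Appendix, Section~\ref{section:app}.

\section{Notation}\label{section:notation}

By a \emph{triangulation} $\Delta$ we mean a finite simplicial complex whose underlying space is a closed connected surface. If $\G$ is its $1$-skeleton, we say that $\G$ \emph{triangulates} that surface. Equivalently, $\Delta$ is a finite connected simple graph $\G$ with a set of triangles, the \emph{faces}, such that the link of each vertex is a single cycle through all its neighbours. Here the \emph{link} of $v$ has an edge $uw$ for each face $uvw$.

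Throughout, $\Delta$ is a triangulation with graph $\G$, having $V$ vertices, $E$ edges and $F$ faces. We have $V\ge4$, and Euler's formula gives $F\ge 2V-4$. Each edge $uv$ lies on two faces $uvw$ and $uvw'$, and we call the distinct vertices $w$ and $w'$ the \emph{apexes} of $uv$. The dual graph of $\Delta$ is simple, connected and cubic.

Let $I$ be a set with $m$ elements; unless stated otherwise $I=\Z_m$. The graph $\G_{(m)}$ has vertices $(v,i)$, for $v$ a vertex of $\G$ and $i\in I$, and $(u,i)$ is adjacent to $(v,j)$ whenever $u$ is adjacent to $v$. We say that $(v,i)$ lies \emph{over} $v$, and use the same word for edges and triangles. The set of vertices over $v$ is the \emph{fibre} of $v$.

\begin{dfn}
A \emph{lift of degree $m$} of $\Delta$ is a set $\T$ of triangles of $\G_{(m)}$, each lying over a face of $\Delta$, such that every edge of $\G_{(m)}$ belongs to exactly two members of $\T$.
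\end{dfn}

In a lift, the link of each vertex is a $2$-regular graph on its neighbours. Since $\G_{(m)}$ is connected, a lift is a triangulation precisely when all these links are connected.

A \emph{sector} at a vertex $v$ of $\G$ is either one face containing $v$ or two consecutive faces around $v$. It is bounded by two distinct edges $va$ and $vb$. For a vertex $\tilde v$ over $v$, the \emph{sector graph} is the subgraph of the link of $\tilde v$ formed by the edges which come from triangles over the sector. For a sector with one face we also speak of the \emph{corner graph}. Isolated vertices are always disregarded. We say that a sector graph is
\begin{itemize}
\item \emph{single} if it is a path with one end over $a$ and the other over $b$;
\item \emph{double} if it is the disjoint union of two such paths;
\item \emph{reflecting} if it is the disjoint union of a path with both ends over $a$ and a path with both ends over $b$.
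\end{itemize}
An inner vertex of one of these paths lies in no other sector graph, and an end has degree one in the graph of the adjoining sector. Hence, if all the sector graphs around $\tilde v$ are double, following the paths once around $v$ permutes two ends. We call this permutation the \emph{monodromy} at $\tilde v$.

\begin{lemma}\label{lemma:link}
Let $\T$ be a lift of $\Delta$, let $\tilde v$ lie over $v$, and divide the faces at $v$ into sectors. The link of $\tilde v$ is connected in each of the following cases:
\begin{enumerate}
\item all the sector graphs are single;
\item one sector graph is reflecting and the others are double;
\item all the sector graphs are double and the monodromy is non-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the paths join end to end in cyclic order. In case (2) the double graphs together form two disjoint paths, which run from the two ends on one boundary of the reflecting sector to the two ends on its other boundary. The two paths of the reflecting graph close these up into one cycle. In case (3) the paths join to form one cycle which goes twice around $v$.
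\end{proof}

As a first illustration we prove the following result of Bouchet \cite{BouchetFolds}, which is needed in Section~\ref{section:appl}.

\begin{proposition}\label{prop:two}
If every vertex of $\G$ has even degree, then $\Delta$ has a lift of degree $2$ which is a triangulation.
\end{proposition}

\begin{proof}
For each vertex $v$, choose elements $\beta(t,v)\in\Z_2$ which alternate as the face $t$ runs around $v$. Over $t=uvw$ take the four triangles $(u,i)(v,j)(w,k)$ for which $(i,j,k)$ differs from $(\beta(t,u),\beta(t,v),\beta(t,w))$ in at most one place. If $(i,j)$ differs from $(\beta(t,u),\beta(t,v))$ in $r$ places, then the edge $(u,i)(v,j)$ lies in $2-r$ triangles over $t$, and in $r$ triangles over the other face on $uv$. So we have a lift. Every corner graph is a path of length $1$ or $3$, and hence is single. Now apply Lemma~\ref{lemma:link}(1).
\end{proof}

\section{Blocks and weightings}\label{section:weight}

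The aim of this section is to reduce the construction of a lift to a choice of data on each face, subject to one condition on each edge and one global equation.

A \emph{side} is a pair $s=(t,e)$, where $e$ is an edge of the face $t$. The \emph{opposite} side is $s'=(t',e)$, where $t'$ is the other face on $e$. Choose a cyclic order of the vertices of each face, and a direction for the link of each vertex. If $t$ has cyclic order $(v,a,b)$, put $\sigma(t,v)=1$ if $b$ follows $a$ in the link of $v$, and $\sigma(t,v)=-1$ otherwise. For a side $s=(t,uv)$, where $v$ follows $u$ in $t$, we define a function on the edges over $uv$ by
\[
d_s\big((u,i)(v,j)\big)=\sigma(t,v)j-\sigma(t,u)i\in\Z_m .
\]
Reversing the order of $t$ does not change $d_s$. If $t$ and $t'$ traverse $uv$ in opposite directions, then $\sigma(t,u)=\sigma(t',u)$ and $\sigma(t,v)=\sigma(t',v)$. It follows that $d_{s'}=-d_s$ in all cases, whether or not $\Delta$ is orientable. Moreover, for any triangle over $t$, the values of the functions $d_s$ on its three edges add up to zero.

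\begin{dfn}
A \emph{block} over $\Z_m$ is a set $B$ of $m$ triples in $\Z_m^3$, all having the same sum $h(B)$. We call $h(B)$ the \emph{defect} of $B$. The \emph{$i$-th pattern} of $B$ is the multiset of $i$-th coordinates of its triples. For $i\ne j$, the graph $B_{ij}$ is the bipartite graph on two copies of $\Z_m$ in which each triple gives an edge joining its $i$-th and $j$-th coordinates. We write $x_i$ for the element $x$ in the copy belonging to the $i$-th coordinate.

Two patterns $X$ and $Y$ \emph{match} if each element of $\Z_m$ occurs exactly twice in $X$ and $-Y$ taken together.
\end{dfn}

\begin{dfn}
A \emph{filling} of $\Delta$ over $\Z_m$ assigns to each face $t$ a block $B_t$ and a numbering of its sides by $1,2,3$, so that the patterns on opposite sides match. A \emph{weighting} for the filling is a function $W$ from the sides to $\Z_m$ such that $W(s')=-W(s)$ for every side $s$, and the values of $W$ on the sides of each face $t$ add up to $-h(B_t)$. The filling is \emph{balanced} if $\sum_t h(B_t)=0$.
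\end{dfn}

Given a weighting $W$, the \emph{label} at $s=(t,e)$ of an edge $\tilde e$ over $e$ is $d_s(\tilde e)-W(s)$. The labels of $\tilde e$ at $s$ and $s'$ are negatives of one another. We let $\T_W$ consist, for every face $t$, of the triangles over $t$ whose labels at the sides $1,2,3$ of $t$ form a triple in $B_t$.

\begin{proposition}\label{prop:lift}
Every balanced filling has a weighting $W$, and $\T_W$ is then a lift of $\Delta$. If the sides $i$ and $j$ of a face $t$ meet at $v$, then the labels identify the corner graph of $t$, at any vertex over $v$, with $(B_t)_{ij}$.
\end{proposition}

\begin{proof}
Choose a rooted spanning tree of the dual graph and let $W$ vanish on the edges outside it. Working from the leaves towards the root, define $W$ on the edge between each face and its parent so that the equation at that face holds. The equation at the root then holds because the filling is balanced.

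The three labels of any triangle over $t$ add up to $h(B_t)$. Fix $\tilde v$ over $v$. For each side of $t$ at $v$, the labels give a bijection from the edges at $\tilde v$ over that side to $\Z_m$. Hence each triple of $B_t$ arises from exactly one triangle over $t$ containing $\tilde v$, and this proves the last statement. It also shows that an edge with label $x$ at a side of $t$ lies in as many triangles of $\T_W$ over $t$ as there are copies of $x$ in the pattern on that side. The patterns on opposite sides match, so $\T_W$ is a lift.
\end{proof}

Thus we may speak of the sector graphs of a filling, and check the conditions of Lemma~\ref{lemma:link} without knowing $W$.

\begin{ex}\label{ex:mobius}
Let $m=3$ and $M=\{(0,1,1),(1,0,1),(1,1,0)\}$. This block has defect $2$, and each of its patterns is $\{0,1,1\}$, which matches itself. Each $M_{ij}$ is the path $0_i1_j1_i0_j$. If $3$ divides $F$, then placing $M$ on every face gives a balanced filling, and so $\G_{(3)}$ triangulates a surface. The nine triangles over each face form a M\"obius band.
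\end{ex}

\section{Lifts of odd prime degree}\label{section:prime}

We begin by removing the condition on $F$ from Example~\ref{ex:mobius}.

\begin{proposition}\label{prop:three}
Every triangulation has a lift of degree $3$ which is a triangulation.
\end{proposition}

\begin{proof}
Each of the patterns $X=\{0,1,1\}$, $Y=\{0,2,2\}$ and $Z=\{0,1,2\}$ matches itself. For $h\in\Z_3$, the block
\[
N^h=\{(0,2,h+1),\ (1,0,h+2),\ (1,2,h)\}
\]
has defect $h$ and patterns $X,Y,Z$. The graph $N^h_{12}$ is single. For $i=1,2$, the graph $N^h_{i3}$ consists of the edge $0_i(h+i)_3$ and a path of length two joining the other two labels on side $3$.

Suppose that two faces carry $N^h$ and $N^{h'}$, and that their common edge $e$ is side $3$ of both. At an end of $e$, let their other sides have numbers $i$ and $i'$. By the description just given, the sector graph of the two faces is single provided that $h+i\ne-(h'+i')$. Call $e$ \emph{twisted} if the two sides with pattern $Y$ meet $e$ at different ends. If $e$ is twisted then $i+i'=3$ at both ends, and otherwise $i+i'$ takes the values $2$ and $4$. So the sector graphs at both ends are single provided that
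\begin{equation}\label{eq:twist}
h+h'\ne0\ \text{ if $e$ is twisted},\qquad h+h'=0\ \text{ otherwise}.
\end{equation}

Choose an edge $uv$ with $\deg u\equiv\deg v \pmod 2$; every face has such an edge. Let $w$ and $w'$ be its apexes. List the edges having exactly one end in $\{u,v\}$ as
\[
uw,\ \dots,\ uw',\ vw',\ \dots,\ vw,
\]
going first around $u$ and then around $v$. This cyclic list has even length $\deg u+\deg v-2$. Each face containing $u$ or $v$ has exactly two edges in the list, and they are consecutive. Give the listed edges the patterns $Y$ and $Z$ alternately, and give all other edges the pattern $X$. We obtain a filling by placing a block $N^h$ on each face containing $u$ or $v$, and $M$ on every other face.

The faces carrying the blocks $N^h$ fall into disjoint pairs, one for each edge with pattern $Z$. One of $uw,vw$ has pattern $Z$, and it is twisted. The same holds for one of $uw',vw'$. Every element of $\Z_3$ is a sum of two non-zero elements. Hence we may choose the values $h$ so that \eqref{eq:twist} holds for every pair and the filling is balanced. The result follows from Proposition~\ref{prop:lift} and Lemma~\ref{lemma:link}(1).
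\end{proof}

For the rest of this section and throughout the next, $p\ge5$ is a prime and $\chi$ is the quadratic character of $\Z_p$. Let $H=\{1,2,\dots,(p-1)/2\}\subset\Z_p$, and let $\eta$ be the function which is $1$ on $H$ and $-1$ on $-H$.

\begin{dfn}\label{dfn:quadratic}
Let $a,b,c,r\in\Z_p$ be non-zero with $a+b+c=0$, and put $\beta=r/b$ and $\gamma=-r/c$. The set $Q$ of the triples
\[
Q(\tau)=\big(a\tau^2,\ b(\tau-\beta)^2,\ c(\tau-\gamma)^2\big),\qquad \tau\in\Z_p,
\]
is called a \emph{quadratic block} with \emph{signs} $\chi(a),\chi(b),\chi(c)$.
\end{dfn}

The elements $0,\beta,\gamma$ are distinct, so the $p$ triples are distinct. Each has sum $-r^2a/(bc)$. Thus $Q$ is a block, and by varying $r$ we obtain every defect $h$ with $\chi(h)=\chi(-abc)$. The pattern on a side with sign $\epsilon$ contains $0$ once and each $x$ with $\chi(x)=\epsilon$ twice. So sides with signs $\epsilon$ and $\epsilon'$ match if and only if
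\begin{equation}\label{eq:signs}
\epsilon'=-\chi(-1)\epsilon .
\end{equation}

\begin{lemma}\label{lemma:quadratic}
If $Q$ is a quadratic block, then $Q_{12}$, $Q_{13}$ and $Q_{23}$ are single. Direct the paths $Q_{12}$ and $Q_{13}$ away from their end $0_1$, and let $\tau\ne0$. Then the edge given by $Q(\tau)$ points towards side $1$ in $Q_{12}$ if and only if $\eta(\tau/2\beta)=1$, and in $Q_{13}$ if and only if $\eta(\tau/2\gamma)=1$.
\end{lemma}

\begin{proof}
The parameters $\tau$ and $-\tau$ give the same first coordinate, the parameters $\tau$ and $2\beta-\tau$ give the same second coordinate, and there are no other coincidences in these coordinates. Starting from $0_1$, we therefore meet the edges of $Q_{12}$ in the order
\[
0,\ 2\beta,\ -2\beta,\ 4\beta,\ -4\beta,\ \dots,\ (p-1)\beta,\ -(p-1)\beta=\beta .
\]
This uses all $p$ edges and finishes at $0_2$. The edges pointing towards side $1$ are the second, the fourth and so on, that is, those with $\tau\in2\beta H$. The same argument applies to $Q_{13}$ and, after translating $\tau$, to $Q_{23}$.
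\end{proof}

The next lemma provides the fillings that we need. Its second part is used only in Section~\ref{section:double}.

\begin{lemma}\label{lemma:filling}
Let $L$ be a set of edges of $\G$, no two of which lie on a common face. There is a balanced filling $(Q_t)$ of $\Delta$ by quadratic blocks with the following property. For each $e\in L$, with faces $t$ and $t'$, there are quadratic blocks $Q^*_t$ and $Q^*_{t'}$ whose signs differ from those of $Q_t$ and $Q_{t'}$ precisely on the edge $e$, and which satisfy
\[
h(Q_t^*)+h(Q_{t'}^*)=h(Q_t)+h(Q_{t'}).
\]
\end{lemma}

\begin{proof}
If $p\ge7$, give the sides any signs satisfying \eqref{eq:signs}.

If $p=5$, then \eqref{eq:signs} says that opposite sides have opposite signs, so a choice of signs is an orientation of the dual graph. Delete from the dual graph the edges corresponding to $L$, and orient what remains so that the in-degree and out-degree of each vertex differ by at most one. (Add a new vertex joined to all the vertices of odd degree, and follow Euler tours.) Orient the deleted edges arbitrarily. Then no face has three equal signs, and this remains so when the signs on an edge of $L$ are reversed. Also, the products of the signs on the two faces of an edge of $L$ are different.

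In either case, Lemma~\ref{lemma:residues}(1) shows that each face has quadratic blocks with the given signs. Their defects range over all the elements with a certain quadratic character. Since $F\ge4$, Lemma~\ref{lemma:residues}(2) allows us to make the filling balanced. Reversing the signs on $e\in L$ reverses the required characters of the two defects, and so $Q_t^*$ and $Q_{t'}^*$ exist by Lemma~\ref{lemma:residues}(1) and (3).
\end{proof}

Taking $L=\emptyset$, and applying Proposition~\ref{prop:lift} and Lemmas~\ref{lemma:quadratic} and \ref{lemma:link}(1), we obtain the following.

\begin{proposition}\label{prop:prime}
For every prime $p\ge5$, every triangulation has a lift of degree $p$ which is a triangulation.
\end{proposition}

\section{From degree $p$ to degree $2p$}\label{section:double}

In this section the fibres are indexed by $\Z_2\times\Z_p$, and we write vertices as $(v,a,i)$. We first construct a lift in which every corner graph is double. We then alter it so that each vertex has exactly one reflecting corner graph.

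Fix a matching of $\G$ of maximum size. No two unmatched vertices are adjacent. Each edge of the matching has a matched apex, since otherwise it could be replaced by two disjoint edges joining its ends to its apexes. For each unmatched vertex $v$ choose an edge $e_v=vw_v$, and let $L$ be the set of these edges. A face contains at most one unmatched vertex, and hence at most one edge of $L$. Let $(Q_t)$ be a filling as in Lemma~\ref{lemma:filling}, with weighting $W$.

A \emph{sheet} of the face $t=uvw$ is a triple $(a,b,c)\in\Z_2^3$ with $a+b+c=0$. On each sheet we place a copy of the part of $\T_W$ over $t$. That is, for each triangle $(u,i)(v,j)(w,k)$ of $\T_W$ we take the triangle
\[
(u,a,i)(v,b,j)(w,c,k).
\]
There is one exception to this rule. Let $v$ be unmatched and let $t,t'$ be the faces on $e_v$. On those sheets of $t$ and $t'$ whose coordinate at $w_v$ is $1$, we use $Q_t^*$ and $Q_{t'}^*$ in place of $Q_t$ and $Q_{t'}$. On these sheets we also subtract $\delta=h(Q^*_t)-h(Q_t)$ from $W(t,e_v)$ and add it to $W(t',e_v)$, so that the equations for a weighting hold at both faces.

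Each pair $(a,b)$ of coordinates on an edge extends to exactly one sheet of each of its two faces. These two sheets have matching patterns and opposite weights on that edge. Hence we have a lift $\T$ of degree $2p$. A vertex over $v$ lies on two sheets of each face at $v$, and these contribute disjoint paths to its link. By Lemma~\ref{lemma:quadratic}, every corner graph of $\T$ is double.

We now describe the alteration. Let $t=uvw$, and number its sides so that $uv$, $uw$ and $vw$ are $1$, $2$ and $3$. This is harmless, since permuting the coordinates of a quadratic block gives a quadratic block, after a translation of $\tau$. Suppose that the two sheets with $c=0$ carry the same block $Q$ and the same weights, and that the two sheets with $c=1$ carry the same block $Q^*$ and the same weights. Suppose also that the sign and the weight on $uv$ are the same for all four sheets. Let $P\in Q$ and $P^*\in Q^*$ have the same non-zero first coordinate. The \emph{exchange} of $P$ and $P^*$ replaces each triangle $(u,a,i)(v,b,j)(w,c,k)$ which arises from $P$ with $c=0$, or from $P^*$ with $c=1$, by
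\[
(u,a,i)(v,b+1,j)(w,c,k).
\]
We say that $P$ and $P^*$ \emph{agree at $u$} if their edges in the directed paths $Q_{12}$ and $Q_{12}^*$ both point towards side $1$ or both point away from it. Agreement at $v$ is defined in the same way, using $Q_{13}$ and $Q^*_{13}$.

\begin{lemma}\label{lemma:exchange}
The exchange of $P$ and $P^*$ produces a lift. The corner graphs of $t$ at the vertices over $w$ remain double. Those at the vertices over $u$ are double if $P$ and $P^*$ agree at $u$, and are reflecting otherwise. The same holds for $v$.
\end{lemma}

\begin{proof}
The new triangles have $a+b+c=1$, so they were not already present. The removed triangles and the new triangles use the same edges over $uw$, and the same edges over $vw$. Now consider the edges $(u,a,i)(v,b,j)$ whose label is the common first coordinate of $P$ and $P^*$. Before the exchange, those with $a=b$ are used by $P$ and those with $a\ne b$ by $P^*$. Afterwards these roles are reversed. Thus we still have a lift.

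At each vertex over $u$, $v$ or $w$, the exchange removes one edge from each of the two paths of the corner graph. If these edges are $xy$ and $x'y'$, with $x$ and $x'$ in the same fibre, then they are replaced by $xy'$ and $x'y$. Direct the two paths so that they start in the same fibre. If $xy$ and $x'y'$ point towards the same fibre, then the initial part of each path is joined to the final part of the other, and the graph is double. Otherwise the two initial parts are joined together, as are the two final parts, and the graph is reflecting. This gives the statements for $u$ and $v$. At a vertex over $w$, the two edges occupy the same position in two copies of the same path, so the first alternative holds.
\end{proof}

\begin{lemma}\label{lemma:gauss}
Keep the above notation.
\begin{enumerate}
\item If $Q^*=Q$, then $P$ and $P^*$ may be chosen to agree at neither $u$ nor $v$.
\item If the signs of $Q$ and $Q^*$ differ precisely on side $3$, then $P$ and $P^*$ may be chosen to agree at $u$ but not at $v$.
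\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $P=Q(1)$ and $P^*=Q(-1)$, and use Lemma~\ref{lemma:quadratic}.

For (2), let $a,b,c,\beta,\gamma$ be the parameters of $Q$ as in Definition~\ref{dfn:quadratic}. For a non-zero first coordinate $x=a\tau^2$, put
\[
f(x)=\eta(\tau/2\beta)\,\eta(\tau/2\gamma).
\]
This is unchanged when $\tau$ is replaced by $-\tau$. By Gauss's lemma (Lemma~\ref{lemma:gausslemma}),
\[
\prod_x f(x)=\prod_{\tau\in H}\eta(\tau/2\beta)\,\eta(\tau/2\gamma)=\chi(\beta\gamma)=\chi(-bc).
\]
Define $f^*$ from $Q^*$ in the same way. It has the same domain as $f$, and the product of its values is $-\chi(-bc)$. Hence $f(x)\ne f^*(x)$ for some $x$. Choose $P\in Q$ with first coordinate $x$. Exactly one of the two triples of $Q^*$ with first coordinate $x$ agrees with $P$ at $u$; let this be $P^*$. Since $f(x)\ne f^*(x)$, Lemma~\ref{lemma:quadratic} shows that $P$ and $P^*$ do not agree at $v$.
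\end{proof}

\begin{proposition}\label{prop:twice}
For every prime $p\ge5$, every triangulation has a lift of degree $2p$ which is a triangulation.
\end{proposition}

\begin{proof}
Start with $\T$. For each edge $uv$ of the matching, choose a face $t=uvw$ with $w$ matched. This face has no unmatched vertex, so all its sheets carry $Q_t$ and $W$. Perform in it the exchange of Lemma~\ref{lemma:gauss}(1). For each unmatched vertex $v$, choose one face $t=uvw_v$ on $e_v$, and perform in it the exchange of Lemma~\ref{lemma:gauss}(2), with $w=w_v$, $Q=Q_t$ and $Q^*=Q^*_t$.

The chosen faces are distinct. By Lemma~\ref{lemma:exchange}, every vertex of the resulting lift has one reflecting corner graph, and all its other corner graphs are double. Now apply Lemma~\ref{lemma:link}(2).
\end{proof}

\section{Lifts of degrees four and six}\label{section:small}

In these two degrees we use reflecting sector graphs at just four vertices of $\G$, and control the monodromy at all the others.

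Choose a face $uvw$, named so that $\deg u\equiv\deg w\pmod2$, and let $uvw'$ be the other face on $uv$. We call these two faces the \emph{root faces}, and $u,v,w,w'$ the \emph{root vertices}. All other faces and vertices are \emph{ordinary}. The root faces determine one sector at each root vertex. In the fillings below, the sides $1$, $2$, $3$ of $uvw$ are $uw$, $vw$, $uv$, and those of $uvw'$ are $uw'$, $vw'$, $uv$.

\begin{lemma}\label{lemma:root}
No set of ordinary vertices meets every ordinary face in an odd number of vertices.
\end{lemma}

\begin{proof}
Suppose that $U$ is such a set. An ordinary face containing a root vertex then has exactly one vertex in $U$. The ordinary faces at $u$ give a path of length $\deg u-2$ in the link of $u$, from $w$ to $w'$. Its vertices lie alternately outside and inside $U$, and both ends are outside, so $\deg u$ is even. The same argument applies to the path of length $\deg w-1$ from $u$ to $v$ in the link of $w$, and shows that $\deg w$ is odd. This contradicts the choice of $u$ and $w$.
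\end{proof}

\begin{proposition}\label{prop:four}
Every triangulation has a lift of degree $4$ which is a triangulation.
\end{proposition}

\begin{proof}
The pattern $X=\{0,1,1,2\}$ over $\Z_4$ matches itself. The blocks
\begin{align*}
C^0&=\{(0,0,0),\ (2,1,1),\ (1,2,1),\ (1,1,2)\},\\
C^1&=\{(1,1,1),\ (0,1,2),\ (2,0,1),\ (1,2,0)\}
\end{align*}
have defects $0$ and $3$, and all their patterns equal $X$. They are invariant under cyclic permutation of the coordinates. The graph $C^0_{12}$ consists of the paths $0_10_2$ and $2_11_21_12_2$, and $C^1_{12}$ consists of $2_10_2$ and $0_11_21_12_2$. Thus all the corner graphs are double. Those of $C^0$ join equal labels, and those of $C^1$ interchange $0$ and $2$.

Place $C^{\xi_t}$ on each ordinary face $t$, where the $\xi_t\in\{0,1\}$ satisfy, modulo $2$,
\begin{equation}\label{eq:four}
\sum_{t\ni x}\xi_t=1\ \text{ for every ordinary vertex $x$},\qquad \sum_t\xi_t=1 .
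\end{equation}
Such $\xi_t$ exist because the linear forms on the left are independent over $\Z_2$. Indeed, a dependence involving the last form is excluded by Lemma~\ref{lemma:root}. Any other dependence gives a non-empty set $U$ of ordinary vertices which meets every face in an even number of vertices. If a face misses $U$, then so do the adjacent faces. The root faces miss $U$, so $U$ is empty, a contradiction. The labels $0$ and $2$ are fixed by negation, so \eqref{eq:four} gives non-trivial monodromy at every ordinary vertex. It also shows that the defects of the ordinary faces have odd sum.

On the root faces place $R^h$ and $R^{h'}$, where
\[
R^h=\{(0,1,h+3),\ (1,0,h+3),\ (1,2,h+1),\ (2,1,h+1)\}.
\]
This block has defect $h$, and its first two patterns are $X$. Choose $h$ and $h'$ so that the sum of all the defects is zero. Then $h+h'$ is odd, so the third patterns match and we have a balanced filling. The graph $R^h_{12}$ consists of the paths $0_11_22_1$ and $0_21_12_2$. For $i=1,2$, the graph $R^h_{i3}$ is the path $0_i(h+3)_31_i(h+1)_32_i$. Hence the root faces give a reflecting sector graph at each root vertex. The result follows from Proposition~\ref{prop:lift} and Lemma~\ref{lemma:link}(2) and (3).
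\end{proof}

Over $\Z_6$ we use the patterns
\[
X=\{1,5,2,2,4,4\}\quad\text{and}\quad Y=\{1,5,0,0,3,3\}.
\]
Each is equal to its negative, and $X$ matches $Y$.

\begin{lemma}\label{lemma:six}
Over $\Z_6$ there are blocks with patterns $(X,X,X)$ and $(X,X,Y)$, blocks with patterns $(X,Y,Y)$ of both defects $1$ and $-1$, and blocks with patterns $(Y,Y,Y)$ of both defects $0$ and $3$, with the following property. Each corner graph is double. Its paths join equal labels if the side opposite the corner has pattern $X$, and they interchange $1$ and $5$ if that side has pattern $Y$.
\end{lemma}

\begin{proof}
We list the blocks and the paths of their corner graphs.

For $(X,X,X)$ take the cyclic permutations of $(1,4,4)$ and $(5,2,2)$. By symmetry it suffices to give one corner graph, whose paths are
\[
1_14_24_11_2,\quad 5_12_22_15_2 .
\]

For $(X,X,Y)$ take $(4,4,1)$, $(2,2,5)$, $(1,2,0)$, $(4,5,0)$, $(5,1,3)$, $(2,4,3)$. The three pairs of paths are
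\begin{gather*}
5_11_2,\quad 1_12_22_14_24_15_2;\\
1_10_34_11_3,\quad 5_13_32_15_3;\qquad\quad 1_23_34_21_3,\quad 5_20_32_25_3 .
\end{gather*}

For $(X,Y,Y)$ take $(5,1,1)$, $(2,5,0)$, $(2,0,5)$, $(1,3,3)$, $(4,0,3)$, $(4,3,0)$. This block has defect $1$, and its negative has defect $-1$. It is symmetric in the last two coordinates, so it suffices to give the two pairs
\[
5_11_2,\quad 1_13_24_10_22_15_2;\qquad\quad 1_21_3,\quad 5_20_33_23_30_25_3 .
\]

For $(Y,Y,Y)$ let $\{k,l\}=\{0,3\}$, and take the cyclic permutations of $(k,1,5)$ and $(k,l,l)$. The defect is $k$, and the paths of one corner graph are
\[
1_15_2,\quad 5_1k_2l_1l_2k_11_2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:sixroot}
The root faces may be given blocks over $\Z_6$ which have pattern $X$ on sides $1$ and $2$, have matching patterns on $uv$, and give a reflecting sector graph at each root vertex. The sum of their defects may be taken to be either $1$ or $-1$.
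\end{lemma}

\begin{proof}
On $uvw$ place the block
\[
S=\{(1,2,3),\ (5,2,5),\ (4,1,1),\ (4,4,4),\ (2,4,0),\ (2,5,5)\},
\]
which has defect $0$. Its corner graphs consist of the following paths:
\begin{align*}
S_{12}&:\quad 1_12_25_1,\quad 1_24_14_22_15_2;\\
S_{13}&:\quad 1_13_3,\quad 5_15_32_10_3,\quad 1_34_14_3;\\
S_{23}&:\quad 1_21_3,\quad 5_25_32_23_3,\quad 4_34_20_3 .
\end{align*}
On $uvw'$ place the block $S'$ obtained by subtracting $1$ from each third coordinate of $S$. It has defect $-1$. The corner graphs at $w$ and $w'$ are reflecting.

In terms of the labels at the side $(uvw,uv)$, the block $S'$ has $1-z$ wherever $S$ has third coordinate $z$. The map $z\mapsto1-z$ interchanges $0$ with $1$, $3$ with $4$, and $5$ with $2$. Since the third pattern of $S$ is $\{0,1,3,4,5,5\}$, the patterns on $uv$ match.

At $u$, the two paths of $S_{13}$ starting on side $1$ end at $0$ and $3$, and the remaining path joins $1$ and $4$. For $S'$ the pairs $\{0,3\}$ and $\{1,4\}$ are interchanged. Hence the sector graph at $u$ is reflecting. The same holds at $v$, with the pairs $\{1,3\}$ and $\{0,4\}$. Negating both blocks preserves these properties and changes the sum of the defects to $1$.
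\end{proof}

\begin{proposition}\label{prop:six}
Every triangulation has a lift of degree $6$ which is a triangulation.
\end{proposition}

\begin{proof}
Call an edge of $\G$ \emph{free} if it lies on no root face. Let $D$ be the multigraph on the vertices of $\G$ which has, for each free edge, an edge joining its two apexes. We claim that every component of $D$ contains a root vertex.

Suppose that $U$ is the vertex set of a component which does not. Two adjacent ordinary faces contain the same number of vertices of $U$. The ordinary faces form a connected subgraph of the dual graph, since a path through the root faces can be diverted around the root vertices. So every ordinary face contains the same number of vertices of $U$. This number is positive, and it is at most one because the ordinary face on $uw$ has two root vertices. This contradicts Lemma~\ref{lemma:root}, and proves the claim.

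It follows that $D$ has a spanning forest with exactly one root vertex in each tree. The forest corresponds to $V-4$ free edges, which lie on at most $2V-8$ faces. There are $F-2\ge2V-6$ ordinary faces, so two of them, say $t_1$ and $t_2$, contain none of these edges.

We now assign to each edge other than $uv$ the pattern $X$ on one side and $Y$ on the other. The four remaining sides of the root faces receive $X$. All the sides of $t_1$ receive $Y$. The face $t_2$ receives $X$ on one free edge and $Y$ on its other two edges; if $t_1$ and $t_2$ are adjacent, we take this free edge to be their common edge. The remaining edges outside the forest are treated arbitrarily.

For an ordinary vertex $x$, let $n(x)$ be the number of faces at $x$ in which the side opposite $x$ has pattern $Y$. The choice made on a free edge decides which of its two apexes it contributes to. Working through the forest from the leaves to the roots, we can therefore arrange that
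\[
n(x)+\deg x\ \text{ is odd for every ordinary vertex } x .
\]

Fill the ordinary faces with blocks from Lemma~\ref{lemma:six}, and the root faces with blocks from Lemma~\ref{lemma:sixroot}. On going around an ordinary vertex $x$, the labels $1$ and $5$ are interchanged once on crossing each edge, and once in each of the $n(x)$ faces counted above. Hence the monodromy is non-trivial. Finally, the root faces contribute $\pm1$ to the sum of the defects, $t_2$ contributes $\pm1$, and $t_1$ contributes $0$ or $3$, with independent choices. These contributions can add up to any element of $\Z_6$, so the filling can be made balanced. The result follows from Proposition~\ref{prop:lift} and Lemma~\ref{lemma:link}(2) and (3).
\end{proof}

\section{Applications}\label{section:appl}

We now put the preceding constructions together and prove the results stated in the Introduction.

\subsection{}
A \emph{tower} over $\Delta$ is a sequence of triangulations $\Delta=\Delta_0,\Delta_1,\dots,\Delta_n$ in which each $\Delta_i$ is a lift of $\Delta_{i-1}$. Since $(\G_{(a)})_{(b)}\cong\G_{(ab)}$, the graph of $\Delta_n$ is $\G_{(m)}$, where $m$ is the product of the degrees of the lifts.

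\begin{theorem}\label{thm:main}
If $\G$ triangulates a closed surface and $m\ge3$, then $\G_{(m)}$ triangulates a closed surface.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:three} and \ref{prop:prime}, any tower can be extended by a lift of any odd prime degree. This proves the theorem for odd $m$. It also reduces the even case to $m=2p$ with $p$ an odd prime, and to $m=2^k$ with $k\ge2$.

The case $m=2p$ is Proposition~\ref{prop:six} if $p=3$, and Proposition~\ref{prop:twice} if $p\ge5$. For $m=2^k$, begin with the lift of degree $4$ given by Proposition~\ref{prop:four}. All vertices of $\G_{(4)}$, and of its blow-ups, have even degree. We may therefore apply Proposition~\ref{prop:two} a further $k-2$ times.
\end{proof}

\subsection{}
We next consider the orientability of the surfaces obtained.

\begin{proposition}\label{prop:nonorientable}
In Theorem~\ref{thm:main}, if $m$ is neither $6$ nor a power of $2$, then the surface triangulated by $\G_{(m)}$ may be taken to be non-orientable.
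\end{proposition}

\begin{proof}
For these values of $m$, the last lift in the tower comes from Proposition~\ref{prop:three}, \ref{prop:prime} or \ref{prop:twice}. It suffices to show that these lifts are non-orientable.

Suppose that a lift is an oriented triangulation. Give each triangle the sign $+$ or $-$ according as its orientation does or does not project to the chosen cyclic order of its face. Two adjacent triangles over the same face have opposite signs. For two adjacent triangles over different faces $t$ and $t'$, the product of the signs depends only on $t$ and $t'$. Hence any closed chain of adjacent triangles lying over one face, or over two adjacent faces, has even length.

For blocks over $\Z_p$, with $p$ odd, on one face or on two adjacent faces, join two triples if they give adjacent triangles. Translating the fibres, with the signs prescribed by $\sigma$, gives an action of $\Z_p$ which preserves labels and is transitive on the triangles arising from each triple. So a closed walk of odd length on the triples, repeated $p$ times, gives a closed chain of triangles of odd length. It remains to find such a walk.

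For a quadratic block, the proof of Lemma~\ref{lemma:quadratic} gives two paths through all the triples, both starting at $\tau=0$. If the graph on the triples were bipartite, then the class not containing $0$ would be equal to both $2\beta H$ and $2\gamma H$. The elements of $H$ have sum $(p^2-1)/8$, which is non-zero in $\Z_p$, so we would have $\beta=\gamma$. Hence there is an odd closed walk. This deals with Proposition~\ref{prop:prime}. It also deals with Proposition~\ref{prop:twice}, since there exchanges are made in at most $V-1<F$ faces, and we may use one sheet of any other face.

In Proposition~\ref{prop:three}, consider a twisted edge, with blocks $N^h$ and $N^{h'}$. Name the triples of both blocks by the label of the common edge at the side carrying $N^h$. The triple $h$ of the first block is joined to the other two triples of that block, and so is the triple $-h'$ of the second. We have $h\ne-h'$; let $k$ be the third label. Go from $h$ to $-h'$ in the first block, cross to the second, go to $k$, cross back, and return to $h$. This is a closed walk of length $5$.
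\end{proof}

In particular, for these $m$, a triangulation of a non-orientable surface always lifts to a triangulation of a non-orientable surface.

\subsection{}
Our last application is to genus. The \emph{Euler genus} of a connected graph is the least $g$ such that the graph embeds in a closed surface of Euler characteristic $2-g$. The \emph{non-orientable genus} is defined in the same way, using only non-orientable surfaces. By Euler's formula, a connected simple graph with $n\ge3$ vertices and $e$ edges has Euler genus at least $2-n+e/3$, and a triangulation attains this bound (see \cite{MoharThomassen}). Theorem~\ref{thm:main} and Proposition~\ref{prop:nonorientable} thus give the following.

\begin{corollary}\label{cor:genus}
Suppose that $\G$ has $V$ vertices and $E$ edges and triangulates a closed surface. For every $m\ge3$, the Euler genus of $\G_{(m)}$ is
\[
2-mV+\frac{m^2E}{3}.
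\]
If $m$ is neither $6$ nor a power of $2$, this is also the non-orientable genus of $\G_{(m)}$.
\end{corollary}

For example, by the Map Colour Theorem \cite{Ringel}, the complete graph $K_n$ triangulates a closed surface whenever $n\ge4$ and $n\equiv0$ or $1\pmod 3$. For these $n$ and all $m\ge3$, the complete multipartite graph with $n$ parts of size $m$ therefore has Euler genus $2-mn+m^2n(n-1)/6$.

\section{Appendix}\label{section:app}

Here we collect the arithmetic used in Sections~\ref{section:prime} and \ref{section:double}. We keep the notation $p$, $\chi$, $H$ and $\eta$ of those sections. The first statement is Gauss's lemma; a proof is in \cite[Chapter~5]{IrelandRosen}.

\begin{lemma}\label{lemma:gausslemma}
For every non-zero $\lambda\in\Z_p$ we have $\prod_{\tau\in H}\eta(\lambda\tau)=\chi(\lambda)$.
\end{lemma}

We also use the Cauchy--Davenport theorem \cite{Davenport}, which states that non-empty subsets $A,B\subseteq\Z_p$ satisfy $|A+B|\ge\min(p,|A|+|B|-1)$.

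\begin{lemma}\label{lemma:residues}
Let $p\ge5$ be a prime.
\begin{enumerate}
\item Let $\epsilon_1,\epsilon_2,\epsilon_3$ be signs, not all equal if $p=5$. Then there are $a,b,c\in\Z_p$ with $a+b+c=0$ and $(\chi(a),\chi(b),\chi(c))=(\epsilon_1,\epsilon_2,\epsilon_3)$.
\item Let $\epsilon_1,\dots,\epsilon_n$ be signs, where $n\ge4$. Then there are $h_1,\dots,h_n\in\Z_p$ with sum zero and $\chi(h_i)=\epsilon_i$ for all $i$.
\item Let $h,h'\in\Z_p$ be non-zero, with $\chi(h)\ne\chi(h')$ if $p=5$. Then there are $k,k'\in\Z_p$ with $k+k'=h+h'$, $\chi(k)=-\chi(h)$ and $\chi(k')=-\chi(h')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p=5$ use the permutations of $(1,1,3)$ and $(2,2,1)$. For $p\ge7$ we use a multiple of $(1,x,-1-x)$, so it suffices to show that $(\chi(x),\chi(x+1))$ takes each value $(\epsilon,\epsilon')\in\{\pm1\}^2$. We have $\sum_{x\ne0}\chi(x(x+1))=\sum_{x\ne0}\chi(1+x^{-1})=-1$. Hence the number of suitable $x$ is
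\[
\frac14\sum_{x\ne0,-1}\big(1+\epsilon\chi(x)\big)\big(1+\epsilon'\chi(x+1)\big)
=\frac{p-2-\epsilon\chi(-1)-\epsilon'-\epsilon\epsilon'}{4}\ge\frac{p-5}{4}>0 .
\]

(2) Each $h_i$ ranges over a set of size $(p-1)/2$. Since $n(p-3)/2+1\ge2p-5\ge p$, the Cauchy--Davenport theorem shows that their sum takes every value in $\Z_p$.

(3) If $\chi(h)\ne\chi(h')$, take $k=h'$ and $k'=h$. If $h+h'=0$, multiply $h$ and $h'$ by a non-residue. In the remaining case $p\ge7$, and by (1) there are $a,b,c$ with sum zero and with characters $-\chi(h)$, $-\chi(h')$ and $\chi(-h-h')$. Multiplying them by the square $-(h+h')/c$, we may assume that $c=-h-h'$. Now take $k=a$ and $k'=b$.
\end{proof}

\end{document}
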